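# Sharp homogenization errors for the Dirichlet problem in periodically perforated domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the homogenization error for the Dirichlet Laplacian in a periodically perforated domain. The result holds in every dimension and every size regime, for holes of arbitrary shape, and in every $L^p\to L^q$ operator norm with $q\le p$. For holes of critical size, the known $L^2$ rate $\varepsilon$ improves to $\varepsilon^2$ for $d=2,3$, to $\varepsilon^2|\log\varepsilon|^{1/2}$ for $d=4$, and to $\varepsilon^{d/(d-2)}$ for $d\ge5$. These rates are optimal, require only $L^2$ data, and also hold in $H^1$ with a corrector. The main tool is a pointwise comparison of Green functions that is uniform in the shape of the hole.

## 1. Setting and previous results

Let $d\ge2$, $Q=(-\frac12,\frac12)^d$ and $B_r=B_r(0)$. Let $D\subset\mathbb R^d$ be a nonempty bounded open set such that, for some $c_0>0$,
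$$|B_r(x)\setminus D|\ge c_0r^d\qquad(x\in\partial D,\ 0<r\le1).\tag{1}$$
Every bounded Lipschitz domain qualifies. Let $K\subset\overline B_{1/4}$ be a compact set of positive capacity, which may depend on $\varepsilon$ in any way. Put
$$I=\{z\in\mathbb Z^d:\varepsilon(z+\overline Q)\subset D\},\qquad D_\varepsilon=D\setminus\bigcup_{z\in I}\varepsilon(z+K).$$
For a bounded open set $U$, let $G_U$ be the inverse of $-\Delta$ with Dirichlet conditions. Data are restricted to $U$ and solutions are extended by zero. We compare
$$R_\varepsilon=G_{D_\varepsilon}\qquad\text{and}\qquad R^\mu=(-\Delta_D+\mu)^{-1},\quad\mu\ge0,$$
and write $u^\varepsilon=R_\varepsilon g$.

We call the holes *standard* if $K=\eta\overline T$, where $0<\eta\le1$ and $\overline B_{1/16}\subset\overline T\subset\overline B_{1/4}$. In that case put $L=\max(1,|\log\eta|)$ and
$$\sigma^2=\varepsilon^2\eta^{2-d},\ \ \mu_*=\operatorname{Cap}(\overline T)\quad(d\ge3),\qquad\quad \sigma^2=\varepsilon^2L,\ \ \mu_*=2\pi\quad(d=2).$$

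The qualitative theory is due to Marchenko–Khruslov [MK] and Cioranescu–Murat [CM]. Kacimi–Murat [KM] gave error estimates. The closest quantitative results are the following.

**Jing** [J, Theorem 2.4] treats standard holes with $\eta\to0$ and $C^{1,\alpha}$ boundaries. For $d\ge3$, assuming that the limit lies in $W^{2,d}_0(D)$, he obtains these bounds, together with $H^1$ corrector estimates.

| Regime | Quantity | Bound in $L^2$ |
|---|---|---|
| $\sigma\to0$ | $\sigma^{-2}u^\varepsilon-g/\mu_*$ | $\sigma^2+\varepsilon+\eta^{(d-2)/2}$ |
| $\sigma=1$ | $u^\varepsilon-R^{\mu_*}g$ | $\varepsilon=\eta^{(d-2)/2}$ |
| $\sigma\to\infty$ | $u^\varepsilon-R^0g$ | $\sigma^{-2}+\eta^{(d-2)/2}$ |

**Khrabustovskyi–Post** [KP, Theorem 2.3] prove $L^2\to L^2$ resolvent estimates. In the critical case their rates are $\varepsilon|\log\varepsilon|$, $\varepsilon$, $\varepsilon^{1-\beta}$ (any $\beta>0$) and $\varepsilon^{2/(d-2)}$ for $d=2$, $3$, $4$ and $d\ge5$ respectively.

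**Borisov** [B, Theorems 2.1, 2.2] allows general operators and non-periodic holes, with $C^2$ boundaries. In the critical case his $L^2\to L^2$ and $L^2\to H^1$ bounds contain the term $\varepsilon$. He leaves open whether this term is sharp in $L^2$. It is sharp in $H^1$ for his corrector, which differs from the one used below. For $\sigma\to\infty$ his $L^2\to L^2$ bound is $\varepsilon^2+\sigma^{-2}+\varepsilon\eta$, and its sharpness is also left open.

Several other works address related questions. Righi–Shen [RS] prove uniform $W^{1,p}$ bounds using an intermediate Schrödinger operator, a device we also use. Shen–Zhuge [SZ] obtain optimal eigenvalue expansions. Sato [S] estimates the distance from $u^\varepsilon$ to $g$ times the torsion function, for general supercritical perforations. Maz'ya–Movchan [MM] approximate Green functions of perforated domains without passing to a homogenized operator.

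## 2. New results

Let $B=B_{1/3}$, and let $\psi\in H^1_0(B)$ be the capacitary potential of $K$ in $B$. Our rates involve only the following quantities, all attached to a single hole:
$$\gamma=\int_B|\nabla\psi|^2,\qquad \rho_r=\|\psi\|_{L^r(B)},\qquad \Theta=G_B-G_{B\setminus K},\qquad\theta_{p,q}=\|\Theta\|_{L^p(B)\to L^q(B)}.$$
Fix a constant $M$, and let $m$ be any number with
$$0<m\le M,\qquad|m^{-1}-\gamma^{-1}|\le M.\tag{2}$$
For suitable $M=M(d)$ one may always take $m=\gamma$. For standard holes one may take $m=\mu_*\varepsilon^2/\sigma^2$ (see Section 8). Put
$$\mu_\varepsilon=m/\varepsilon^2,\qquad \ell=(1+\mu_\varepsilon)^{-1/2},\qquad R=R^{\mu_\varepsilon}.$$

Throughout, $0<\varepsilon\le\varepsilon_0(D)$. Unless stated otherwise, the constants $c,C$ and those implicit in $\asymp$ depend only on $d,D,M$. **They do not depend on the hole.** Since $\gamma\le C$, condition (2) gives
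$$m\asymp\gamma,\qquad |m-\gamma|\le C\gamma^2,\qquad\varepsilon\le C\ell.$$

Let $\mathcal A_\varepsilon$ replace a function by its mean on each cell $\varepsilon(z+Q)$, and put
$$\Psi_\varepsilon=\sum_{z\in I}\psi(\cdot/\varepsilon-z),\qquad\Theta_\varepsilon=\sum_{z\in I}\big(G_{\varepsilon(z+B)}-G_{\varepsilon(z+(B\setminus K))}\big).$$

**Theorem 1 (pointwise comparison).** There is $c_1=c_1(d,D,M)>0$ such that, with $Y_\varepsilon=(-\Delta_{\mathbb R^d}+c_1\ell^{-2})^{-1}$, every $f\in L^\infty(D)$ satisfies
$$|(R_\varepsilon-R+\Theta_\varepsilon)f|\le C\big(\gamma Y_\varepsilon+\Psi_\varepsilon\mathcal A_\varepsilon Y_\varepsilon+Y_\varepsilon\mathcal A_\varepsilon\Psi_\varepsilon\big)|f|\quad\text{a.e. in }D.$$

Equivalently, this inequality holds between the kernels. By Harnack's inequality, for a.e. $x,y$ with $|x-y|\ge2\sqrt d\,\varepsilon$ it gives
$$|R_\varepsilon(x,y)-R(x,y)|\le C\big(\gamma+\Psi_\varepsilon(x)+\Psi_\varepsilon(y)\big)Y_\varepsilon(x,y).$$

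**Theorem 2 (exact order of the error).** For all $1\le q\le p\le\infty$ and all $\mu\ge0$,
$$\|R_\varepsilon-R^\mu\|_{L^p(D)\to L^q(D)}\asymp\ell^2(\rho_q+\rho_{p'})+\varepsilon^2\theta_{p,q}+\Big|\frac1{1+\mu}-\frac1{1+\mu_\varepsilon}\Big|.$$

In particular, no constant "strange term" gives a better order than $\mu_\varepsilon$.

For the energy norm we use the cell function of [J]. This is the $\mathbb Z^d$-periodic function $\chi\ge0$ with $-\Delta\chi=1$ off $K+\mathbb Z^d$ and $\chi=0$ on that set. We cut it off in the boundary cells, which contain no holes. Fix a radial mollifier $\phi\ge0$ supported in $B_{1/24}$ and put
$$\zeta=\phi*\mathbf 1_{\bigcup_{z\in I}(z+Q)},\qquad w=1+\zeta\,(m\chi-1),\qquad w_\varepsilon=w(\cdot/\varepsilon).$$
Let $\mathsf n$ be the norm of multiplication by $\psi$ from $H^1(B)$ to $L^2(B)$.

**Theorem 3 (energy norm).** If $u\in H^1_0(D)$ and $\Delta u\in L^2(D)$, then $w_\varepsilon u\in H^1_0(D_\varepsilon)$ and
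$$\big\|\nabla\big(R_\varepsilon(-\Delta u+\mu_\varepsilon u)-w_\varepsilon u\big)\big\|_2\le C\rho_2\|\nabla u\|_2+C(\ell\rho_2+\varepsilon\mathsf n)\|\Delta u\|_2.\tag{3}$$
Moreover,
$$c\,\ell\rho_2\le\|\nabla(R_\varepsilon-w_\varepsilon R)\|_{2\to2}\le C(\ell\rho_2+\varepsilon\mathsf n).\tag{4}$$

**Corollary 4.** For $d=2,3$ and every hole $K$,
$$\|R_\varepsilon-R\|_{2\to2}\asymp\min(\varepsilon^2,\gamma),\qquad\|\nabla(R_\varepsilon-w_\varepsilon R)\|_{2\to2}\asymp\gamma\ell.$$

**Corollary 5.** For standard holes take $\mu_\varepsilon=\mu_*/\sigma^2$, so that $\ell\asymp\min(1,\sigma)$. Then, for $1\le q\le p\le\infty$,
$$\|R_\varepsilon-R\|_{p\to q}\asymp\ell^2(\rho_q+\rho_{p'})+\sigma^2\rho_q\rho_{p'},\qquad\|\nabla(R_\varepsilon-w_\varepsilon R)\|_{2\to2}\asymp\ell\rho_2+\varepsilon\eta.\tag{5}$$
Here $\rho_\infty=1$, and for $r<\infty$, with constants that also depend on $r$,
$$\rho_r\asymp\begin{cases}L^{-1},&d=2,\\ \eta^{d-2},&d\ge3,\ r<\frac d{d-2},\\ \eta^{d-2}L^{1/r},&d\ge3,\ r=\frac d{d-2},\\ \eta^{d/r},&d\ge3,\ r>\frac d{d-2}.\end{cases}\tag{6}$$
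In the three regimes this gives the following.

(i) If $\sigma\le1$, $g\in H^1_0(D)$ and $\Delta g\in L^2(D)$, then
$$\|\sigma^{-2}u^\varepsilon-g/\mu_*\|_2\le C\big(\rho_2\|g\|_2+\sigma^2\|\Delta g\|_2\big),$$
$$\|\nabla(\sigma^{-2}u^\varepsilon-w_\varepsilon g/\mu_*)\|_2\le C\big(\rho_2\|\nabla g\|_2+\sigma\|\Delta g\|_2\big).$$

(ii) If $\sigma=1$, then
$$\|R_\varepsilon-R^{\mu_*}\|_{2\to2}\asymp\|\nabla(R_\varepsilon-w_\varepsilon R^{\mu_*})\|_{2\to2}\asymp\rho_2\asymp\begin{cases}\varepsilon^2,&d=2,3,\\ \varepsilon^2|\log\varepsilon|^{1/2},&d=4,\\ \varepsilon^{d/(d-2)},&d\ge5.\end{cases}$$
Smooth data do not improve the $L^2$ rate: every fixed bounded $g\ge0$, $g\ne0$, satisfies $\liminf_{\varepsilon\to0}\|u^\varepsilon-R^{\mu_*}g\|_2/\rho_2>0$.

(iii) If $\sigma\ge1$, then
$$\|R_\varepsilon-R^0\|_{d\to2}\asymp\sigma^{-2}+\rho_2,\qquad\|R_\varepsilon-R^0\|_{2\to2}\asymp\sigma^{-2}+\sigma^2\rho_2^2,$$
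$$\|\nabla(R_\varepsilon-w_\varepsilon R^0)\|_{2\to2}\le C(\sigma^{-2}+\rho_2+\varepsilon\eta).$$

Thus in every row of the table in Section 1, the term $\eta^{(d-2)/2}$ improves to $\eta$ for $d=3$, to $\eta^2L^{1/2}$ for $d=4$, and to $\eta^{d/2}$ for $d\ge5$. The hypotheses on the data, the domain and the holes are also weaker.

Shifting the resolvents, as in [KP] and [B], does not change the $L^2\to L^2$ orders. For example, a shift by $1$ replaces $R_\varepsilon-R^\mu$ by $(1+R_\varepsilon)^{-1}(R_\varepsilon-R^\mu)(1+R^\mu)^{-1}$. So the $L^2$ rates in those papers are not sharp for periodic arrays. We make no claim about non-periodic arrays.

## 3. Preliminaries

### Cell units

We usually dilate by $1/\varepsilon$. Put
$$\Omega=\varepsilon^{-1}D,\quad\Omega_*=\varepsilon^{-1}D_\varepsilon,\quad S=G_{\Omega_*},\quad S^t=(-\Delta_\Omega+t)^{-1},\quad\Lambda=\ell/\varepsilon=(\varepsilon^2+m)^{-1/2}.$$
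Then $R_\varepsilon$ and $R$ correspond to $\varepsilon^2S$ and $\varepsilon^2S^m$. We write $\Psi,\mathcal A$ for $\Psi_\varepsilon,\mathcal A_\varepsilon$ in these units. A superscript $z$ denotes translation by $z$. Note that $|I|\asymp\varepsilon^{-d}$.

### One hole

We use quasi-continuous representatives. A function in $H^1_0(U)$ belongs to $H^1_0(U\setminus K)$ exactly when it vanishes quasi-everywhere (q.e.) on $K$ [HP, §3.3]. Let $B'=B_{0.3}$, and fix $\xi\in C_c^\infty(B')$ with $\xi=1$ near $\overline B_{1/4}$.

For $\varphi\in H^1(B)$, let $P\varphi$ minimize the Dirichlet integral among functions in $H^1_0(B)$ that equal $\varphi$ q.e. on $K$. The map $P$ is linear, and $P\varphi\ge0$ if $\varphi\ge0$ q.e. on $K$. On $H^1_0(B)$ it is the orthogonal projection onto $H^1_0(B\setminus K)^\perp$. Hence $\Theta=PG_B$.

Define $\mathcal E(\varphi_1,\varphi_2)=\int_B\nabla P\varphi_1\cdot\nabla P\varphi_2$. Orthogonality gives
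$$\mathcal E(\varphi,G_BF)=\langle P\varphi,F\rangle.\tag{7}$$
Also $\psi=P1=\gamma G_B\nu$, where $\nu$ is the equilibrium probability measure of $K$. We write $\nu(h)=\int h\,d\nu$.

**Lemma 6.** Let $h,\tilde h\in H^1(B)$ be harmonic.

(a) $\rho_1\asymp\gamma$, so $\gamma\le C\rho_r$ for all $r$. Also $\psi\le C\gamma$ outside $B'$.

(b) If $h\ge0$, then $Ph\asymp h(0)\psi$.

(c) $|\mathcal E(h,\tilde h)-\gamma\nu(h)\nu(\tilde h)|\le C\gamma\|\nabla h\|_{L^1(B)}\|\nabla\tilde h\|_{L^1(B)}$.

*Proof.* Part (a) follows from $\psi=\gamma G_B\nu$, since $G_B1\asymp1$ on $\overline B_{1/4}$. Part (b) follows from Harnack's inequality on $\overline B_{1/4}$ and the positivity of $P$.

For (c), we have $\mathcal E(1,h)=\int\nabla\psi\cdot\nabla(\xi h)=\gamma\nu(h)$. So the left side equals $|\mathcal E(h_0,\tilde h_0)|$, where $h_0=h-\nu(h)$ and $\tilde h_0=\tilde h-\nu(\tilde h)$. The function $\xi\psi h_0$ is a competitor for $Ph_0$, and $\|\psi\|_{H^1}^2\le C\gamma$. Thus
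$$\mathcal E(h_0,h_0)\le C\gamma\|h_0\|_{C^1(B')}^2\le C\gamma\|\nabla h\|_{L^1(B)}^2.$$
Cauchy–Schwarz finishes the proof. ∎

### The boundary strip

Let $\Sigma=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\le2\sqrt d\}$. It contains every point of $\Omega$ within distance $1$ of a cell $Q^z$ with $z\notin I$. With $r_0=2\sqrt d+1$, define
$$\mathcal B(u,v)=\int_{|y|\le r_0}\int_{\mathbb R^d}|u(x+y)-u(x)|\,|v(x+y)-v(x)|\,dx\,dy.$$
By (1), $|B_{r_0}(x)\setminus\Omega|\ge c_0$ for $x\in\Sigma$. Restricting the integral to $x\in\Sigma$ and $x+y\notin\Omega$ gives, for $u,v\in H^1_0(\Omega)$,
$$\int_\Sigma|uv|\le C\mathcal B(u,v),\qquad\text{and hence}\qquad\|u\|_{L^2(\Sigma)}\le C\|\nabla u\|_2.\tag{8}$$

We also need the classical capacitary Poincaré inequality
$$\|\varphi\|_2\le C\Lambda\|\nabla\varphi\|_2\qquad(\varphi\in H^1_0(\Omega_*)).\tag{9}$$
To prove it, let $z\in I$ and let $a$ be the mean of $\varphi$ on $Q^z$. The function $\xi^z(a-\varphi)$ equals $a$ q.e. on $K^z$, so $\gamma a^2\le C\int_{Q^z}|\nabla\varphi|^2$. It follows that $\gamma\int_{Q^z}\varphi^2\le C\int_{Q^z}|\nabla\varphi|^2$. Sum over $z$, use (8) on the remaining cells, and add the usual inequality $\varepsilon^2\|\varphi\|_2^2\le C\|\nabla\varphi\|_2^2$ on $\Omega$.

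## 4. A bilinear gradient estimate

Set $\tau=c_1\Lambda^{-2}$. By (9) we can fix $c_1$ so that $\tau\le1$ and the spectra of both $-\Delta_{\Omega_*}$ and $-\Delta_\Omega+m$ lie in $[16\tau,\infty)$. On $\mathbb R^d$ put
$$Y=(-\Delta+\tau)^{-1},\qquad Y'=(-\Delta+2\tau)^{-1}.$$
Inequalities between operators refer to their kernels.

Let $p_t$ be the free heat kernel. The heat kernels of the two Dirichlet operators are at most $p_t$. Factoring the semigroup at times $t/4,t/2,t/4$ shows that they are also at most $Ct^{-d/2}e^{-8\tau t}$. The geometric mean of these bounds is $Ce^{-4\tau t}p_{2t}$. Integrating in $t$, and using the resolvent identity, we get
$$0\le S,\,S^m\le CY'\le CY,\qquad\tau YY'=Y-Y'\le Y.\tag{10}$$
Since $|B_r|^{-1}\mathbf 1_{B_r}\le Cp_{r^2}$ and $e^{t\Delta}Y\le e^{\tau t}Y$, we also have
$$\frac1{|B_r|}\int_{B_r(x)}Yf\le C\,Yf(x)\qquad(f\ge0,\ 0<r\le r_0).\tag{11}$$

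In this section and the next, $f,g\in L^\infty(\Omega)$ are nonnegative, and
$$u=S^mf,\qquad v=Sg,\qquad X=\langle Yf,g\rangle.$$
The zero extensions satisfy Kato's inequality:
$$\int\nabla u\cdot\nabla\varphi\le\int f\varphi,\qquad\int\nabla v\cdot\nabla\varphi\le\int g\varphi\qquad(0\le\varphi\in H^1(\mathbb R^d)).\tag{12}$$
For smooth $\varphi$, test the equations with $\varphi\min(u/\delta,1)$ and $\varphi\min(v/\delta,1)$ and let $\delta\to0$. The general case follows by density.

Thus $\kappa_u=f+\Delta u$ and $\kappa_v=g+\Delta v$ are nonnegative, compactly supported measures on $\mathbb R^d$. Put
$$\alpha=f+2\tau u+\kappa_u,\qquad\beta=g+2\tau v+\kappa_v.$$
Then $|\Delta u|\le\alpha$ and $|\Delta v|\le\beta$.

**Lemma 7.** We have $Y\alpha\le CYf$ and $Y\beta\le CYg$ everywhere. Moreover,
$$\int|\nabla u||\nabla v|+\mathcal B(u,v)+\sum_z\|\nabla u\|_{L^1(B^z)}\|\nabla v\|_{L^1(B^z)}+\gamma\int uv\le CX.\tag{13}$$

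*Proof.* We have $(-\Delta+2\tau)u=f+2\tau u-\kappa_u$. Applying $Y$ to the left side gives $u+\tau Yu\ge0$. Hence, by (10),
$$Y\alpha\le2Y(f+2\tau u)\le CYf\quad\text{a.e.}$$
This holds everywhere, because $Y\alpha$ is lower semicontinuous and $Yf$ is continuous. The same argument applies to $\beta$.

Since $|\nabla p_t|\le Ct^{-1/2}p_{2t}$, the gradient of the kernel of $Y'$ is bounded by $C\int_0^\infty s^{-1/2}e^{-\tau s}p_s\,ds$. This is a constant multiple of the kernel of $Y^{1/2}$. From $u=Y'(f+2\tau u-\kappa_u)$ we obtain $|\nabla u|\le CY^{1/2}\alpha$. Likewise $|\nabla v|\le CY^{1/2}\beta$. Tonelli's theorem and the first assertion now give
$$J(y):=\int|\nabla u(x)||\nabla v(x+y)|\,dx\le C\int Y\beta(x+y)\,d\alpha(x)\le C\int g(x)\,Yf(x-y)\,dx.$$
So $J(0)\le CX$. By (11), the mean of $J$ over $B_r$ is at most $CX$ for $0<r\le r_0$.

The sum in (13) is at most $\int_{B_1}J$. Writing differences as integrals of gradients gives
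$$\mathcal B(u,v)\le r_0^2\int_0^1\!\!\int_0^1\!\int_{|y|\le r_0}J((t-s)y)\,dy\,ds\,dt\le CX.$$
Finally, $\gamma\le C\tau$, so (10) gives $\gamma\int uv\le C\tau\langle Y'f,Yg\rangle\le CX$. ∎

## 5. Proof of Theorem 1

**Step 1: an exact identity.** For $z\in I$, let $h_z,\tilde h_z\ge0$ be the harmonic functions in $B^z$ with the boundary values of $u$ and $v$. Put $V_z=\tilde h_z+G_{B^z}g$. Uniqueness for the Dirichlet problem gives
$$u=h_z+G_{B^z}(f-mu),\qquad v=V_z-P^zV_z\qquad\text{in }B^z.\tag{14}$$
In particular,
$$\int\nabla v\cdot\nabla P^zu=\langle g,P^zu\rangle-\mathcal E^z(u,V_z).$$
Test the equation for $v$ with $u-\sum_{z\in I}P^zu\in H^1_0(\Omega_*)$, and the equation for $u$ with $v$. This gives
$$\langle g,u\rangle=\int\nabla u\cdot\nabla v+\sum_{z\in I}\mathcal E^z(u,V_z),\qquad\langle f,v\rangle=\int\nabla u\cdot\nabla v+m\int uv.$$
By (7) and (14),
$$\mathcal E^z(u,V_z)=\mathcal E^z(h_z,\tilde h_z)+\langle P^zh_z,g\rangle+\langle f,P^z\tilde h_z\rangle+\langle f,\Theta^zg\rangle-m\langle u,P^zV_z\rangle.$$
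Therefore, with all sums over $I$,
$$\Big\langle\Big(S-S^m+\sum\Theta^z\Big)f,g\Big\rangle=E_1-E_2+E_3,\tag{15}$$
where
$$E_1=m\int uv-\sum\mathcal E^z(h_z,\tilde h_z),$$
$$E_2=\sum\big(\langle P^zh_z,g\rangle+\langle f,P^z\tilde h_z\rangle\big),\qquad E_3=m\sum\langle u,P^zV_z\rangle.$$

**Step 2: local bounds.** Put $s_z=\int_{Q^z}Yf$ and $\tilde s_z=\int_{Q^z}Yg$. The kernel of $Y$ is at least $c$ at distances at most $\sqrt d$. So Lemma 7 gives $\alpha(Q^z)\le C\int_{Q^z}Y\alpha\le Cs_z$. Also $\int_{Q^z}u\le Cs_z$ by (10).

The Green function of the ball satisfies $G_B(x,y)+|\nabla_xG_B(x,y)|\le C|x-y|^{1-d}$. Together with the interior estimate $\|\nabla u\|_{L^1(B^z)}\le C\big(\|u\|_{L^1(Q^z)}+|\Delta u|(Q^z)\big)$, this yields
$$\|u-h_z\|_{W^{1,1}(B^z)}\le C\alpha(Q^z),\qquad\|u\|_{W^{1,1}(B^z)}+\|h_z\|_{W^{1,1}(B^z)}\le Cs_z.\tag{16}$$
The same bounds hold for $v,\tilde h_z,\beta,\tilde s_z$.

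By (11), $s_z\le CYf$ and $\tilde s_z\le CYg$ throughout $Q^z$. Hence Lemma 7 gives
$$\sum_z\big(\alpha(Q^z)\tilde s_z+\beta(Q^z)s_z\big)\le C\int Yg\,d\alpha+C\int Yf\,d\beta\le CX.\tag{17}$$

**Step 3: the terms $E_2$ and $E_3$.** By (16), $h_z(z)\le Cs_z$ and $\tilde h_z(z)\le C\tilde s_z$. Lemma 6(b) gives
$$0\le E_2\le C\langle(\Psi\mathcal AY+Y\mathcal A\Psi)f,g\rangle.$$
By (14), $-\Delta P^zV_z=\kappa_v$ in $B^z$. Also, by (10) and by (11) on dyadic balls,
$$G_{B^z}u(x)\le C\int_{B_1}|y|^{1-d}\,Yf(x+y)\,dy\le CYf(x).$$
Thus
$$0\le E_3=m\sum_{z\in I}\int_{B^z}G_{B^z}u\,d\kappa_v\le C\gamma\int Yf\,d\beta\le C\gamma X.$$

**Step 4: $E_1$ is a quadrature error.** Let $\omega=\phi*\nu$. It is a smooth probability density supported in $B$, and $\omega\le C$. Write $\omega^z(F)=\int\omega^zF$. By the mean value property, $\nu(h)=\omega(h)$ for harmonic $h$.

Lemma 6(c) and (16) bound $|\mathcal E^z(h_z,\tilde h_z)-\gamma\,\omega^z(u)\omega^z(v)|$ by
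$$C\gamma\Big(\|\nabla u\|_{L^1(B^z)}\|\nabla v\|_{L^1(B^z)}+\alpha(Q^z)\tilde s_z+\beta(Q^z)s_z\Big).$$
By (13) and (17), these bounds sum to at most $C\gamma X$. Also $|m-\gamma|\int uv\le C\gamma^2\int uv\le C\gamma X$. Hence
$$|E_1|\le\gamma\Big|\int uv-\sum_{z\in I}\omega^z(u)\omega^z(v)\Big|+C\gamma X.\tag{18}$$

Next,
$$\omega^z(uv)-\omega^z(u)\omega^z(v)=\tfrac12\iint\omega^z(x)\omega^z(y)\big(u(x)-u(y)\big)\big(v(x)-v(y)\big)\,dx\,dy.$$
With (8) and (13), this implies
$$\sum_{z\in I}\big|\omega^z(uv)-\omega^z(u)\omega^z(v)\big|+\sum_{z\notin I}\omega^z(uv)\le C\mathcal B(u,v)\le CX.\tag{19}$$

We now use periodicity. The function $\sum_{z\in\mathbb Z^d}\omega^z-1$ has mean zero, so it equals $\Delta\Phi$ for a smooth periodic $\Phi$ with $\|\Phi\|_\infty\le C$. Integration by parts gives
$$\sum_{z\in\mathbb Z^d}\omega^z(uv)-\int uv=2\int\Phi\,\nabla u\cdot\nabla v-\int\nabla u\cdot\nabla(\Phi v)-\int\nabla v\cdot\nabla(\Phi u).\tag{20}$$
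Apply (12) with $\varphi=(\|\Phi\|_\infty\pm\Phi)v\ge0$. Using (10) and (13), we get
$$\Big|\int\nabla u\cdot\nabla(\Phi v)\Big|\le C\int fv+C\int|\nabla u||\nabla v|\le CX.$$
The last integral in (20) is treated in the same way, and the first is controlled by (13). So (20) is $O(X)$. With (18) and (19), this gives $|E_1|\le C\gamma X$.

We have shown that (15) is at most $C\langle(\gamma Y+\Psi\mathcal AY+Y\mathcal A\Psi)f,g\rangle$ in absolute value. Since $g\ge0$ is arbitrary, the pointwise bound holds for $f\ge0$. Splitting a general $f$ into positive and negative parts and rescaling proves Theorem 1. ∎

## 6. Proof of Theorem 2

### Upper bound

On every $L^r$ we have $\|Y_\varepsilon\|\le C\ell^2$ and $\|\Psi_\varepsilon\mathcal A_\varepsilon\|\le\rho_r$. By duality, $\|\mathcal A_\varepsilon\Psi_\varepsilon\|\le\rho_{r'}$. Theorem 1, Lemma 6(a) and the embedding $L^p(D)\subset L^q(D)$ give
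$$\|R_\varepsilon-R+\Theta_\varepsilon\|_{p\to q}\le C\ell^2(\rho_q+\rho_{p'}).\tag{21}$$
The operator $\Theta_\varepsilon$ is a direct sum of identical blocks. Since $q\le p$,
$$\|\Theta_\varepsilon\|_{p\to q}=\varepsilon^2(\varepsilon^d|I|)^{1/q-1/p}\theta_{p,q}\asymp\varepsilon^2\theta_{p,q}.\tag{22}$$
Let $\delta=|(1+\mu)^{-1}-(1+\mu_\varepsilon)^{-1}|$. Then
$$\|R^\mu-R\|_{p\to q}\asymp\delta.\tag{23}$$
The upper bound in (23) follows from the resolvent identity and $\|R^\mu\|_{r\to r}\le\|R^\mu1\|_\infty\le C/(1+\mu)$. The lower bound follows by testing with a first Dirichlet eigenfunction of $D$, which is bounded.

Together, (21)–(23) prove the upper bound.

### Lower bound

Let $A=B_{2/5}\setminus B$. Let $f_*$ be the indicator function of $\bigcup_{z\in I}\varepsilon(z+A)$, and let $\mathcal O=\bigcup_{z\in I}\varepsilon(z+B)$.

**Lemma 8.** We have $\langle f_*,R_\varepsilon f_*\rangle\ge c\ell^2$. If $f_0,f_1\ge0$ are bounded and agree on $\mathcal O$, then for all $\mu\ge0$ and $1\le q\le\infty$,
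$$c\rho_q\langle f_*,R_\varepsilon f_0\rangle\le\|R_\varepsilon f_0-R^\mu f_1\|_q+\mu\varepsilon^4\|f_0\|_{L^\infty(\mathcal O)}.\tag{24}$$

*Proof.* Fix $0\le\varphi_0\in C_c^\infty(D)$ equal to $1$ on a ball, and put $\varphi=\varphi_0(1-\Psi_\varepsilon)\in H^1_0(D_\varepsilon)$. Then $\langle f_*,\varphi\rangle\ge c$ and $\|\nabla\varphi\|_2^2\le C(1+\gamma\varepsilon^{-2})$. The first claim follows from $\langle f_*,R_\varepsilon f_*\rangle\ge\langle f_*,\varphi\rangle^2/\|\nabla\varphi\|_2^2$.

For (24), pass to cell units. Put $t=\mu\varepsilon^2$, $v=Sf_0$, $u=S^tf_1$ and $e=v-u$. Fix $z\in I$ and translate it to $0$. As in (14), $v=V-PV$ in $B$, where $V=\tilde h+G_Bf_0\ge\tilde h\ge0$. Also $PV=G_B\kappa$, where $\kappa=(f_0+\Delta v)|_B$ is a nonnegative measure on $K$. Hence
$$\Delta e=\kappa-tu\quad\text{in }B.\tag{25}$$
Put $F=\|f_0\|_{L^\infty(B)}$ and $E=\|e\|_{L^1(B)}+tF$. The function $u_1=u+F|x|^2$ is nonnegative and subharmonic in $B$.

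Fix a radial $\varphi_1\in C_c^\infty(B)$ with integral zero that equals $1$ on $\overline B_{1/4}$, is nonnegative in $B'$, and is nonpositive outside $B'$. The spherical means of $u_1$ increase with the radius, so $\int\varphi_1u_1\le0$. Testing (25) with $\varphi_1$ gives
$$\kappa(K)=\int e\,\Delta\varphi_1+t\int\varphi_1u\le CE.$$
Next test (25) with a nonnegative cutoff equal to $1$ on $B_{0.32}$. This gives $t\int_{B_{0.32}}u_1\le CE$. By subharmonicity, $0\le tu\le CE$ on $B_{0.31}$.

The function $V-u=e+G_B\kappa$ has $L^1(B)$ norm at most $CE$, and its Laplacian is $-tu$. Interior estimates give $|V-u|\le CE$ on $B'$. Outside $B'$ we have $PV\le C\kappa(K)\le CE$. Therefore
$$PV\le|e|+CE\quad\text{in }B.$$

On the other hand, $PV\ge P\tilde h\ge c\,\tilde h(0)\psi$ by Lemma 6(b). The function $v$ is nonnegative and superharmonic in $\{\frac14<|x|<\frac12\}$. Its spherical mean is therefore a nonnegative concave function of $r^{2-d}$, or of $\log r$ if $d=2$. Since $\tilde h(0)$ is the mean at $r=\frac13$, we get $\tilde h(0)\ge c\int_Av$. Thus
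$$c\rho_q\int_{A^z}v\le\|e\|_{L^q(B^z)}+t\|f_0\|_{L^\infty(B^z)}.$$
Multiply by $\varepsilon^{d+2}$, sum over $z\in I$ and apply Hölder's inequality to obtain (24). ∎

Let $N=\|R_\varepsilon-R^\mu\|_{p\to q}$. Since $f_*=0$ on $\mathcal O$, Lemma 8 with $f_0=f_1=f_*$ gives $N\ge c\ell^2\rho_q$. The kernels are symmetric, so $N$ is also the $L^{q'}\to L^{p'}$ norm. Hence
$$N\ge c\ell^2(\rho_q+\rho_{p'})\ge c\ell^2\gamma.\tag{26}$$

Next, $|\Theta f|=|PG_Bf|\le C\psi\|f\|_\infty$, so $\theta_{\infty,1}\le C\gamma$. By (21) and (22), $\|R_\varepsilon-R\|_{\infty\to1}\le C\ell^2\gamma$. Then (23) and (26) give
$$\delta\le C\|R^\mu-R\|_{\infty\to1}\le CN+C\ell^2\gamma\le CN.$$
Finally, (21)–(23) and the triangle inequality give
$$\varepsilon^2\theta_{p,q}\le C\big(N+\delta+\ell^2(\rho_q+\rho_{p'})\big)\le CN.$$
This proves Theorem 2. ∎

## 7. Proof of Theorem 3

We work in cell units.

**The cell function.** We claim that
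$$|m\chi-1+\psi|\le C\gamma\quad\text{in }Q.\tag{27}$$
On the torus, $-\Delta\psi=\gamma(\nu-\nu^*)$. Here $\nu^*$ is the probability measure on $\partial B$ obtained by integrating the Poisson kernel against $\nu$. Its surface density is at most $C$. So the equation $-\Delta\Phi_0=1-\nu^*$ has a periodic $H^1$ solution with $|\Phi_0|\le C$.

The function $\gamma\chi-1+\psi-\gamma\Phi_0$ is harmonic on the torus minus $K$, and equals $-\gamma\Phi_0$ q.e. on $K$. The weak maximum principle gives $|\gamma\chi-1+\psi|\le C\gamma$. In particular $\gamma\chi\le C$, so $|m-\gamma|\chi\le C\gamma$. This proves (27).

Put $W=w-1=\zeta(m\chi-1)$. Outside the balls $B^z$, $z\in\mathbb Z^d$, we have $|m\chi-1|+m|\nabla\chi|\le C\gamma$. This follows from (27), Lemma 6(a) and interior estimates. On $B^z$, the cutoff $\zeta$ equals $1$ if $z\in I$ and $0$ otherwise. Hence
$$|W|\le C(\gamma+\Psi),\qquad-\Delta W=m+b\ \text{ in }\Omega_*,\qquad|b|\le C\gamma\mathbf 1_\Sigma,\tag{28}$$
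where $b=(\zeta-1)m-2m\nabla\zeta\cdot\nabla\chi-(m\chi-1)\Delta\zeta$.

**Upper bound.** First let $f$ be bounded, and put $u=S^mf$ and $e=Sf-wu$. Both $u$ and $w$ are bounded $H^1$ functions on $\Omega$, and $w$ vanishes q.e. on the holes. So $e\in H^1_0(\Omega_*)$. Below, $\Delta u$ denotes the function $mu-f$ on $\Omega$.

The identity $\Delta(Wu)=u\Delta W+2\operatorname{div}(W\nabla u)-W\Delta u$ and (28) give, for $\varphi\in H^1_0(\Omega_*)$,
$$\int\nabla e\cdot\nabla\varphi=-\int bu\varphi-2\int W\nabla u\cdot\nabla\varphi-\int W\varphi\,\Delta u.\tag{29}$$
By (8), the first term on the right is at most $C\gamma\|\nabla u\|_2\|\nabla\varphi\|_2$ in absolute value.

For the second term, write $u=h-G_B\Delta u$ on each ball, with $h$ harmonic. Lemma 6(a) and interior estimates give
$$\|\psi\nabla h\|_{L^2(B)}\le C\rho_2\|\nabla h\|_{L^2(B)}\le C\rho_2\|\nabla u\|_{L^2(B)}.$$
Also $\|G_B\Delta u\|_{H^2(B)}\le C\|\Delta u\|_{L^2(B)}$. Summing squares over the cells and using $\gamma\le C\rho_2$, we get
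$$\|W\nabla u\|_2\le C\rho_2\|\nabla u\|_2+C\mathsf n\|\Delta u\|_2.$$

For the third term, split $\varphi$ on each ball into its mean and the remainder. With (9), this gives
$$\|W\varphi\|_2\le C\rho_2\|\varphi\|_2+C\mathsf n\|\nabla\varphi\|_2\le C(\Lambda\rho_2+\mathsf n)\|\nabla\varphi\|_2.$$

Taking $\varphi=e$ in (29), we conclude that
$$\|\nabla e\|_2\le C\rho_2\|\nabla u\|_2+C(\Lambda\rho_2+\mathsf n)\|\Delta u\|_2.$$
By density, this bound and the inclusion $e\in H^1_0(\Omega_*)$ extend to all $f\in L^2$. Rescaling gives (3). The upper bound in (4) follows because $\|\nabla Rg\|_2\le C\ell\|g\|_2$ and $\|\Delta Rg\|_2\le\|g\|_2$.

**Lower bound.** By (9) and passage to the adjoint,
$$C\ell\,\|\nabla(R_\varepsilon-w_\varepsilon R)\|_{2\to2}\ge\|R_\varepsilon-w_\varepsilon R\|_{2\to2}=\|R_\varepsilon-Rw_\varepsilon\|_{2\to2}.$$
Since $w=1-\zeta+\zeta m\chi\ge0$, Lemma 8 applies with $f_0=f_*$ and $f_1=w_\varepsilon f_*$. It bounds the last norm below by $c\ell^2\rho_2$. ∎

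## 8. Explicit rates

### Proof of Corollary 4

Let $d=2$ or $3$. Uniformly in $y\in B$,
$$\|G_B(\cdot,y)\|_2\le C,\qquad\|G_B(\cdot,y)\varphi\|_2\le C\|\varphi\|_{H^1(B)}.$$
The second bound follows from Hardy's inequality if $d=3$, and from the Hölder and Sobolev inequalities if $d=2$. Since $\psi=\gamma G_B\nu$, we get $\rho_2\asymp\gamma$ and $\mathsf n\le C\gamma$.

Also $|\Theta f|\le\psi\|G_Bf\|_\infty\le C\psi\|f\|_2$, so $\theta_{2,2}\le C\gamma$. Now apply Theorems 2 and 3, using $\varepsilon\le C\ell$ and $\gamma\ell^2\asymp\min(\varepsilon^2,\gamma)$. ∎

### Proof of Corollary 5

**Condition (2).** For $d\ge3$, the number $m=\mu_*\eta^{d-2}$ is the Newtonian capacity of $K$. Thus $1/\gamma$ and $1/m$ are the minimal energies of probability measures on $K$ for the kernel $G_B$ and for the Newtonian kernel. These kernels differ by at most $C(d)$ on $\overline B_{1/4}\times\overline B_{1/4}$, which gives (2). For $d=2$, comparison with discs gives
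$$\log\frac4{3\eta}\le\frac{2\pi}\gamma\le\log\frac{16}{3\eta},$$
so $m=2\pi/L$ satisfies (2).

**The quantities $\rho_r$.** Let $Z=B_{0.3\eta}$. Harnack's inequality gives $\psi\asymp\gamma G_B(\cdot,0)$ on $B\setminus Z$. Comparison with the potential of $\overline B_{\eta/16}$ gives $\psi\asymp1$ on $B_{0.32\eta}$. Integration yields (6). We also obtain, uniformly in $r$,
$$\rho_r\ge c\eta^{d/r},\qquad\|\psi\|_{L^r(B\setminus Z)}\asymp\rho_r.\tag{30}$$

**The quantities $\theta_{p,q}$.** If $f\ge0$ vanishes on $Z$, Harnack's inequality gives $G_Bf\asymp\nu(G_Bf)=\gamma^{-1}\langle\psi,f\rangle$ on $K$. Applying $P$ and using symmetry, we get
$$\Theta(x,y)\asymp\gamma^{-1}\psi(x)\psi(y)\qquad\text{a.e. outside }Z\times Z.$$
On $Z\times Z$ we use $0\le\Theta\le G_B$ and $\sup_x\int_ZG_B(x,y)\,dy\le C\eta^d/\gamma$. By Schur's test and Hölder's inequality, this part has $L^p\to L^q$ norm at most $C\gamma^{-1}\eta^{d/q+d/p'}$. With (30), it follows that
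$$\theta_{p,q}\asymp\gamma^{-1}\rho_q\rho_{p'}.$$
Since $\varepsilon^2/\gamma\asymp\sigma^2$, Theorem 2 gives the first formula in (5).

**The energy norm.** For $d\ge3$ we have $\psi\le\eta/|x|$, so Hardy's inequality gives $\mathsf n\le C\eta$. For $d=2$ we showed that $\mathsf n\le C\gamma\le C\rho_2$. In view of (4), it remains to prove the lower bound $c\varepsilon\eta$. If $d=2$, or if $\eta$ is bounded below, this follows from $\varepsilon\eta\le C\ell\rho_2$.

So let $d\ge3$ and let $\eta$ be small. In cell units take $u=\varphi((\cdot-z)/\eta)$, where $z\in I$ and $0\ne\varphi\in C_c^\infty(\{1<|y|<2\})$ is fixed. Put $f=-\Delta u+mu$, so that $\|f\|_2\le C\eta^{-1}\|\nabla u\|_2$. On the support of $u$ we have $b=0$ and $\psi\ge c$, so $-W\ge c/2$ by (27). Testing (29) with $u$ gives
$$\int\nabla e\cdot\nabla u=-\int W|\nabla u|^2+\frac m2\int u^2\ge c\|\nabla u\|_2^2.$$
Hence $\|\nabla e\|_2\ge c\eta\|f\|_2$. Rescaling completes the proof of (5).

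**(i)** Here $\ell\asymp\sigma$, so (5) gives $\|R_\varepsilon-R\|_{2\to2}\le C\sigma^2\rho_2$. The first estimate follows from $\mu_\varepsilon Rg-g=R\Delta g$. For the second, apply (3) to $u=g/\mu_*$, and use $\|\nabla R_\varepsilon\|_{2\to2}\le C\ell$, which follows from (9).

**(ii)** The operator estimates follow from (5) and (6), because $\varepsilon\eta\le C\rho_2$ when $\sigma=1$. For fixed $g$, apply (24) with $f_0=f_1=g$, $q=2$ and $\mu=\mu_*$. We have $\varepsilon^4=o(\rho_2)$, and
$$\langle f_*,u^\varepsilon\rangle\to|A|\int_DR^{\mu_*}g>0,$$
since $f_*\rightharpoonup|A|$ weakly and $u^\varepsilon\to R^{\mu_*}g$ strongly in $L^2(D)$.

**(iii)** Apply Theorem 2 with $\mu=0$, noting that $\ell\asymp1$ and $\delta\asymp\sigma^{-2}$. For $p=d$, use $\rho_{d'}\asymp\gamma$. For $p=2$, use $2\rho_2\le\sigma^{-2}+\sigma^2\rho_2^2$. The energy bound follows from (3) with $u=R^0g$, since $\|\nabla R_\varepsilon(\mu_\varepsilon u)\|_2\le C\sigma^{-2}\|g\|_2$. ∎

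## References

[B] D. I. Borisov, *Operator estimates for non-periodically perforated domains with Dirichlet and nonlinear Robin conditions: strange term*, Math. Methods Appl. Sci. 47 (2024); arXiv:2205.09490.

[CM] D. Cioranescu and F. Murat, *A strange term coming from nowhere*, in Topics in the Mathematical Modelling of Composite Materials, Birkhäuser, 1997 (French original 1982).

[HP] A. Henrot and M. Pierre, *Shape Variation and Optimization*, EMS, 2018.

[J] W. Jing, *A unified homogenization approach for the Dirichlet problem in perforated domains*, arXiv:1901.08251 (January 2019 version); SIAM J. Math. Anal. 52 (2020).

[KM] H. Kacimi and F. Murat, *Estimation de l'erreur dans des problèmes de Dirichlet où apparaît un terme étrange*, in Partial Differential Equations and the Calculus of Variations II, Birkhäuser, 1989.

[KP] A. Khrabustovskyi and O. Post, *Operator estimates for the crushed ice problem*, Asymptot. Anal. 110 (2018); arXiv:1710.03080.

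[MK] V. A. Marchenko and E. Ya. Khruslov, *Homogenization of Partial Differential Equations*, Birkhäuser, 2006.

[MM] V. Maz'ya and A. Movchan, *Asymptotic treatment of perforated domains without homogenization*, arXiv:0904.1792.

[RS] R. Righi and Z. Shen, *Dirichlet problems in perforated domains*, arXiv:2402.13021.

[S] N. Sato, *Asymptotic analysis of Dirichlet problems in supercritically perforated domains via quantification by torsional rigidity*, arXiv:2610.33621.

[SZ] Z. Shen and J. Zhuge, *Convergence rates of eigenvalue problems in perforated domains: the case of small volume*, arXiv:2408.14278.
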